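\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Fujita exponents for sign-changing solutions to the\\
porous medium equation with reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the equation $u_t=\Delta(|u|^{m-1}u)+|u|^{p-1}u$ in $\R^N$, with $m>1$
and $p>1$, for compactly supported initial data which change sign $k$ times and are
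radial if $N\ge2$. We prove that the Fujita exponent of this class is
$p_k=m+2/\kappa_k$, where $\kappa_k$ is the similarity exponent, in general
anomalous, of Hulshof's solution to the porous medium equation with $k$ sign
changes. If $1<p\le p_k$, then every nontrivial solution blows up in finite time;
if $p>p_k$, then global solutions exist. The case $k=0$ is classical, and for
$m=N=1$ the corresponding theorem is due to Mizoguchi and Yanagida. The exponents
$p_k$ tend to $m$. Hence, for $1<p\le m$, no finite number of sign changes prevents
blow-up.
\end{abstract}

\section{Introduction}

This paper deals with blow-up and global existence for sign-changing solutions of
\begin{equation}\label{pb}
\begin{cases}
u_t=\Delta u^{[m]}+u^{[p]} & \text{in } \R^N\times(0,T),\\
u=u_0 & \text{in } \R^N\times\{0\},
\end{cases}
\end{equation}
where $s^{[q]}:=|s|^{q-1}s$, $m>1$, $p>1$ and $N\ge1$. Our standing hypothesis is
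\begin{equation}\tag{$H$}\label{H}
u_0\in C_c(\R^N),\qquad u_0\not\equiv0,\qquad u_0 \text{ is radial if } N\ge2 .
\end{equation}
We set $r=x$, $\I=\R$ if $N=1$, and $r=|x|$, $\I=(0,\infty)$ if $N\ge2$, so that
$\Delta=\partial_r^2+\frac{N-1}{r}\partial_r$. No symmetry is assumed when $N=1$.
The \emph{number of sign changes} $\Z(f)$ of a continuous function $f$ on an
interval is the supremum of the $n\ge0$ for which there are $r_0<\dots<r_n$ with
$f(r_{i-1})f(r_i)<0$ for $1\le i\le n$. The question we address is the following:
for which $p$ does every solution with $\Z(u_0)\le k$ blow up in finite time?

\smallskip

We first review what is known. For $k=0$ this is the problem of Fujita \cite{Fu}.
All nontrivial nonnegative solutions blow up if $1<p<m+\frac2N$, while small ones
are global if $p>m+\frac2N$ (see \cite[Chapter IV]{SGKM}). The critical value
belongs to the blow-up range \cite{G94,MS}.

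For $m=1$ and $N=1$, Mizoguchi and Yanagida \cite{MY1,MY2} answered the question
for every $k$: the threshold is
\[
p=1+\frac{2}{k+1}.
\]
The number $k+1$ comes from the spectrum of the heat operator in similarity
variables.

For $m>1$, Hulshof \cite{Hu} found that the equation without reaction has
compactly supported self-similar solutions with any number of sign changes. Apart
from the Barenblatt and dipole solutions, their exponents are anomalous, that is,
they are not fixed by a conservation law (see also \cite{BHV}). For the equation
with reaction and $p>m$, Liu and Qi \cite{LQ} constructed global self-similar
solutions with a fixed number of sign changes, some with compact support and some
with algebraic decay. See \cite{HW} for $m=1$ and \cite{BV} for the $p$-Laplacian.
These works concern special solutions. To our knowledge, the Fujita exponent has
not been determined for any $m>1$ and $k\ge1$.

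\subsection{Outline of the results}

Let $\kappa_0=N,\kappa_1,\kappa_2,\dots$ be Hulshof's exponents (see Proposition
\ref{hulshof}), and put
\begin{equation}\label{pk}
p_k:=m+\frac{2}{\kappa_k}.
\end{equation}
\begin{itemize}
\item (Theorem \ref{thglobal}). If $p>p_k$, there are global solutions with
$\Z(u_0)=k$.
\item (Theorem \ref{thbound}). If $m<p\le m+\frac2N$, solutions with $\Z(u_0)\le k$
obey a universal bound with the self-similar rates.
\item (Theorem \ref{thblow}, the main result). If $1<p\le p_k$, every solution with
$\Z(u_0)\le k$ blows up in finite time.
\end{itemize}

For nonnegative data, blow-up is obtained by placing a spreading subsolution below
$u$. When $u$ changes sign this fails, since a region of one sign can be invaded by
its neighbours. We use barriers of a different kind. They are exact solutions $U$,
with more sign changes than $u$, which are initially so small that $\Z(u-U)\le k$.
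This inequality persists in time, and it prevents $u$ from ever being negligible
with respect to $U$.

For $p\le m$ we use barriers which blow up. For $m<p\le p_k$ we show that a global
solution would be negligible with respect to every forward self-similar solution,
and we take a small self-similar solution as barrier. Three ingredients replace the
linear theory: a comparison theorem for the zeros of self-similar profiles
(Proposition \ref{compare}), the universal bound, and the fact that the zeros of a
global solution become simple in spite of the degeneracy (Proposition
\ref{nondeg}). The critical case $p=p_k$ needs no separate argument.

Counting intersections is a classical method; see \cite{An,G04,SGKM}. The way we
use it to identify $\omega$-limits follows the semilinear theory, as in \cite{DM}.

\smallskip

Section \ref{sstat} contains the statements and Section \ref{sprel} the basic
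tools. Self-similar profiles and global existence are treated in Section
\ref{sglobal}, the universal bound in Section \ref{sbound}, and blow-up in Section
\ref{sblow}.

\section{Statements of the main results}\label{sstat}

For $\kappa>0$ and $\lambda\ge0$, consider the equation
\begin{equation}\tag{$P_{\kappa,\lambda}$}\label{P}
V''+\frac{N-1}{y}V'+yF'+\kappa F+\lambda F^{[p]}=0,\qquad V=F^{[m]} .
\end{equation}
A \emph{profile} is a distributional solution $F$ with $V\in C^1$. It is
\emph{entire} if it is defined on $\R$ when $N=1$, and on $[0,\infty)$ with
$V'(0)=0$ when $N\ge2$. A nontrivial entire profile is \emph{even} if $V'(0)=0$,
\emph{odd} if $N=1$ and $V(0)=0$, and \emph{symmetric} in either case.

The exponents in \eqref{pk} are defined by the following result of Hulshof
\cite{Hu}. A short proof is included in Section \ref{sglobal}.

\begin{proposition}\label{hulshof}
For each integer $k\ge0$ there is a unique $\kappa_k=\kappa_k(m,N)>0$ such that
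$(P_{\kappa_k,0})$ has a compactly supported symmetric profile with $k$ sign
changes in $\I$. Moreover $\kappa_0=N$, $\kappa_k\le\kappa_{k+1}$ and
$\kappa_k\to\infty$.
\end{proposition}

If $F$ is this profile, then
\begin{equation}\label{hulsol}
\theta^{-\gamma\kappa_k}F(r\theta^{-\gamma}),\qquad
\theta=\theta_0+\frac t\gamma,\quad \gamma=\frac1{(m-1)\kappa_k+2},\quad \theta_0>0,
\end{equation}
solves $u_t=\Delta u^{[m]}$. From now on $T\in(0,\infty]$ is the maximal existence
time of the solution $u$ of \eqref{pb}. We begin with global existence.

\begin{theorem}\label{thglobal}
Let $k\ge0$ and $p>p_k$. Then there is $u_0$ satisfying \eqref{H}, with
$\Z(u_0)=k$, for which $T=\infty$. If $p\le m+\frac2N$, the solution can be chosen
self-similar, with $k$ sign changes at every time.
\end{theorem}

\begin{remark}
Theorem \ref{thglobal} is obtained by shooting, and the solutions it provides are
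of the type constructed in \cite{LQ}. We prove it because we need the exact range
$p>p_k$, which shows that Theorem \ref{thblow} is sharp.
\end{remark}

\begin{theorem}\label{thbound}
Let \eqref{H} hold, $\Z(u_0)\le k$ and $m<p\le m+\frac2N$. Then
\[
\|u(t)\|_\infty\le C\left(t^{-\frac1{p-1}}+(T-t)^{-\frac1{p-1}}\right)
\quad\text{for all } t\in(0,T),
\]
where $C=C(m,p,N,k)$, and the last term is omitted if $T=\infty$.
\end{theorem}

\begin{remark}
For $m=1$, bounds of this form are proved in \cite{BPQ} by means of Liouville
theorems. Our proof rests on local energy estimates.
\end{remark}

\subsection{Blow-up for any nontrivial initial datum}

\begin{theorem}\label{thblow}
Let \eqref{H} hold, $\Z(u_0)\le k$ and
\[
1<p\le p_k .
\]
Then $T<\infty$, and $\|u(t)\|_\infty\to\infty$ as $t\to T^-$.
\end{theorem}

Since $p_k>m$ and $p_k\to m$, Theorems \ref{thglobal} and \ref{thblow} have the
following consequence.

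\begin{corollary}\label{corm}
All solutions of \eqref{pb} with $u_0$ satisfying \eqref{H} and $\Z(u_0)<\infty$
blow up in finite time if and only if $1<p\le m$.
\end{corollary}

\begin{remark}
For $m=N=1$ the role of $\kappa_k$ is played by $k+1$, and \eqref{pk} becomes the
exponent of \cite{MY1,MY2}. The range in Corollary \ref{corm} is then empty. We do
not treat data with unbounded support or with infinitely many sign changes, nor
nonradial data when $N\ge2$.
\end{remark}

\section{Preliminaries}\label{sprel}

Throughout, $v:=u^{[m]}$ and
\[
\alpha:=\frac1{p-1},\qquad \beta:=\frac{p-m}{2(p-1)} .
\]
A zero of a $C^1$ function is \emph{simple} if the derivative does not vanish
there, and \emph{degenerate} otherwise. For $u$ and $F$ these words always refer to
$v$ and $V$.

\begin{definition}
A \emph{solution} of the equation in \eqref{pb} is a continuous function $u$, with
$\nabla v\in L^2_{loc}$, which satisfies it in the sense of distributions. It is
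\emph{strong} if $u_t\in L^1_{loc}$.
\end{definition}

We use the following standard facts; see \cite{Vaz} for (F1) and (F2), and
\cite{DB,Sa,Fr} for (F3). They hold uniformly when the reaction is multiplied by a
constant $\mu\in[0,2]$.
\begin{itemize}
\item[(F1)] For $u_0\in C_c(\R^N)$, problem \eqref{pb} has a unique maximal
solution which is bounded on compact subintervals of $[0,T)$. If $T<\infty$, then
$\|u(t)\|_\infty\to\infty$. The comparison principle holds. The $L^1$ distance of
two solutions is at most that of their data plus the $L^1$ space-time distance of
their reaction terms.
\item[(F2)] As long as $|u|\le M$, the support of $u(t)$ lies within a distance
$\omega_M(t)$ of the support of $u_0$, where $\omega_M(0^+)=0$.
\item[(F3)] Solutions with $|u|\le M$ have an interior modulus of continuity
depending only on $M,m,p,N$. Up to $t=0$, the modulus depends also on that of
$u_0$. Where $u\ne0$, the solution is smooth, and analytic in $x$.
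\end{itemize}

The next lemma uses the scaling argument of \cite{BC}; compare also \cite{BG}.

\begin{lemma}\label{strong}
The solution of \eqref{pb} is strong for $0<t<T$. In particular, the set $\G$ of
times at which $v(\cdot,t)\in W^{2,1}_{loc}(\I)\subset C^1(\I)$ has full measure.
\end{lemma}

\begin{proof}
The function $\ell^{1/(m-1)}u(x,\ell t)$ solves the equation with
$\mu=\ell^{(m-p)/(m-1)}$. By (F1) and Gronwall's lemma, its $L^1$ distance from
$u(t)$ is $O(|\ell-1|)$. So $u$ is locally Lipschitz from $(0,T)$ to $L^1$, and
$u(x,\cdot)$ has locally bounded variation for a.e.\ $x$, with integrable
variation. This function is continuous, and it is smooth where it is not zero, so
it maps null sets to null sets. By the Banach--Zarecki theorem it is locally
absolutely continuous.
\end{proof}

In the variable $\xi=r-R$, the equation with reaction $\mu\Psi^{[p]}$ reads
\begin{equation}\label{shifted}
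\Psi_s=(\Psi^{[m]})_{\xi\xi}+\frac{N-1}{R+\xi}(\Psi^{[m]})_\xi+\mu\Psi^{[p]} .
\end{equation}
For $R=\infty$ this means the equation on the line.

\begin{lemma}\label{stab}
Fix a continuous compactly supported datum. Suppose that the solution $\Psi_0$ of
\eqref{shifted} with $R=\infty$ and $\mu=\mu_0\in\{0,1\}$ exists on $[0,s_1]$. Then,
as $R\to\infty$ and $\mu\to\mu_0$, the solution $\Psi$ eventually exists on
$[0,s_1]$ and converges uniformly to $\Psi_0$. The same holds if $R=0$ is kept
fixed, for both $\Psi$ and $\Psi_0$.
\end{lemma}

\begin{proof}
As long as $|\Psi|\le\sup|\Psi_0|+1$, the functions $\Psi$ are equicontinuous and
have uniformly bounded supports, by (F2) and (F3). By uniqueness, every limit is
$\Psi_0$. Hence the bound is eventually not attained on $[0,s_1]$.
\end{proof}

Let $p\ge m$, and let $U$ be the solution with datum $\eps\psi$. Then
$\eps^{-1}U(x,\eps^{1-m}s)$ solves the equation with $\mu=\eps^{p-m}$. By (F1) and
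(F3),
\begin{equation}\label{frozen}
\eps^{-1}U\to\psi\quad\text{as }\eps\to0,
\text{ uniformly on bounded time intervals.}
\end{equation}
The convergence is uniform for $\psi$ in a bounded equicontinuous family.

We now prove the version of Sturm's theorem that we need.

\begin{proposition}\label{sturm}
Let $\Omega=\{r_1(t)\le r\le r_2(t),\ t_1\le t\le t_2\}$, with $r_1<r_2$
continuous. Let $u,U\in C(\Omega)$ be strong solutions in the interior. Assume that
on each lateral side $u-U$ either never vanishes or vanishes identically. Then
\[
\Z\big((u-U)(t_2)\big)\le\Z\big((u-U)(t_1)\big).
\]
If $N\ge2$, $r_1\equiv0$ and $u,U$ are solutions across the origin, no condition is
needed on that side. In this case the number of sign changes of
$t\mapsto(u-U)(0,t)$ is also at most $\Z((u-U)(t_1))$.
\end{proposition}

\begin{proof}
Put $z=u-U$, and let $O$ be a connected component of $\{z>0\}$ in $\Omega$. We
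claim that $O$ meets $\{t=t_1\}$. If not, $O$ does not meet a side on which a
condition is imposed, since it would contain that side. Test the equation for $z$
with $\pi_\eps(u^{[m]}-U^{[m]})\mathbf 1_O$, where
$\pi_\eps(h)=\min\{1,(h/\eps-1)_+\}$. The diffusion term is nonpositive. Letting
$\eps\to0$ we obtain
\[
\int (z\mathbf 1_O)(x,t)\,dx\le C\int_{t_1}^t\!\int z\mathbf 1_O\,dx\,ds .
\]
By Gronwall's lemma $O$ is empty, which proves the claim. The same holds for
$\{z<0\}$.

Now take points on the top of $\Omega$, or on the axis, at which $z$ alternates in
sign. Join each of them to $\{t=t_1\}$ by a path on which $z\neq0$. Consecutive
paths are disjoint, so their endpoints occur in the same order as their starting
points. The conclusions follow.
\end{proof}

We shall apply this on the whole of $\I$ by taking the lateral sides far away. In
particular, $\Z(u(t))$ is nonincreasing. We say that $U$ is \emph{hidden under $u$
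at time $t_1$} if $|U(t_1)|<|u(t_1)|$ wherever $U(t_1)\ne0$. Then $u-U$ and $u$ have
the same sign at time $t_1$, so
\begin{equation}\label{hidden}
\Z\big((u-U)(t)\big)\le\Z(u(t_1))\quad\text{for } t\ge t_1,
\text{ as long as both solutions exist.}
\end{equation}
Finally, we recall a classical oscillation property.

\begin{lemma}\label{osc}
Let $s>0$ and $(N-2)s<N$. Every nontrivial solution of $\Delta S+S^{[s]}=0$ on
$[r_0,\infty)$ has infinitely many zeros, all of them simple.
\end{lemma}

\begin{proof}
The energy $E=\frac12S'^2+\frac{|S|^{s+1}}{s+1}$ satisfies
$-\frac{2(N-1)}rE\le E'\le0$. So $S$ is bounded and its zeros are simple. If $S>0$
for large $r$, then $S\ge cr^{-(N-2)_+}$ by superharmonicity, and hence
$r^2S^{s-1}\to\infty$. Sturm's comparison with Euler's equation then forces $S$ to
vanish at arbitrarily large $r$, a contradiction.
\end{proof}

\section{Global existence: proofs}\label{sglobal}

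If $p>m$, $\kappa=2/(p-m)$ and $F$ is a profile of $(P_{\kappa,1})$, then
\begin{equation}\label{forward}
U=\theta^{-\alpha}F(r\theta^{-\beta}),\qquad \theta=\frac{t+t_0}{\beta}>0,
\end{equation}
solves the equation in \eqref{pb}. With $W=V'+yF$, equation \eqref{P} becomes
\begin{equation}\label{system}
V'=W-yF,\qquad (y^{N-1}W)'=y^{N-1}\big((N-\kappa)F-\lambda F^{[p]}\big).
\end{equation}
We work in $y\ge0$; for $N=1$ the other half-line is treated by reflection. The
energy
\[
E=\tfrac12V'^2+\tfrac{\kappa m}{m+1}|F|^{m+1}+\tfrac{\lambda m}{m+p}|F|^{m+p}
\]
satisfies $E'=-\frac{N-1}yV'^2-yF'V'\le0$ where $F\neq0$. Since simple zeros are
isolated, $E$ is nonincreasing. Thus profiles extend to $y=+\infty$, are bounded
there, and vanish identically after a degenerate zero.

The Cauchy problem is uniquely solvable where $F\ne0$, including the even problem
at $y=0$. It is also uniquely solvable at a simple zero, as one sees by taking $V$
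as independent variable in \eqref{system}. So there is uniqueness forward in $y$.
Consequently $V$ depends continuously, in $C^1_{loc}$, on the data and on the
parameters. A \emph{nodal interval} is a connected component of
$\{y>0: F(y)\ne0\}$.

\begin{lemma}\label{tail}
Let $|F|\le M$ and $d\ge\kappa+N+2+\lambda M^{p-1}$. Suppose that $F(y_2)=0$, and
that $F>0$ and $F^{m-1}\le y^2/d^2$ on $(y_1,y_2)\subset(0,\infty)$. Then
\begin{equation}\label{taileq}
V'\le-\tfrac12\,yF,\quad\text{that is,}\quad
(F^{m-1})'\le-\tfrac{m-1}{2m}\,y\qquad\text{on }(y_1,y_2).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Gamma=y^{d-1}V'-(d-N)y^{d-2}V+y^dF$. By the equation,
\[
y^{1-d}\,\Gamma'=(d-\kappa-\lambda F^{p-1})F-(d-N)(d-2)y^{-2}V\ge0 .
\]
Since $\Gamma(y_2)\le0$, we get $\Gamma\le0$. Hence
$V'\le-yF+dV/y\le-(1-1/d)\,yF$.
\end{proof}

In particular,
\begin{equation}\label{hump}
\text{a nodal interval between two zeros contains a point where } |F|^{m-1}>y^2/d^2 .
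\end{equation}
Such intervals cannot accumulate at a positive point, nor lie beyond
$dM^{(m-1)/2}$. So a profile with nonzero Cauchy data at some $y_1\geq0$ has
finitely many nodal intervals in $(y_1,\infty)$. For entire profiles,
\eqref{taileq} also shows that their finite endpoints are bounded in terms of $m$,
$M$ and $d$. Moreover $F$ is monotone near each zero, so it is locally absolutely
continuous, and \eqref{hulsol}, \eqref{forward} are strong solutions.

For a nontrivial entire profile, let $n(F)$ be the number of simple zeros in
$(0,\infty)$, and let $\bar n(F)$ be the number of bounded nodal intervals. Thus
$\bar n=n+1$ if $F$ vanishes for large $y$, and $\bar n=n$ otherwise.

\begin{lemma}\label{shoot}
Let $F_a$ be symmetric profiles whose Cauchy data at $0$ and parameters
$\kappa,\lambda$ depend continuously on a real parameter $a$. Then
\begin{equation}\label{jump}
n(F_{a_0})\le n(F_a)\le\bar n(F_{a_0})\quad\text{for $a$ close to $a_0$.}
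\end{equation}
If $a$ ranges over $(0,\infty)$, $n(F_a)\le j$ for small $a$, and $n(F_a)>j$ for
some $a$, then one of the $F_a$ has compact support and $n(F_a)=j$.
\end{lemma}

\begin{proof}
Simple zeros persist, and all of them stay in a bounded set. This proves
\eqref{jump} if $F_{a_0}$ has no degenerate zero. Otherwise, let $y_*$ be its first
degenerate zero and take $\delta$ small. For $a$ close to $a_0$, the profile $F_a$
has $n(F_{a_0})$ zeros in $(0,y_*-\delta]$, and its energy at $y_*-\delta$ is small.
By \eqref{hump}, it has at most one further simple zero. For the last statement,
apply \eqref{jump} at $a_0=\inf\{a:n(F_a)>j\}$.
\end{proof}

The next result is the comparison theorem for profiles. An additional restoring
force slows a trajectory down while it rises, and speeds it up while it falls. The
point of the proof is that the second effect prevails.

\begin{proposition}\label{compare}
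Let $\tilde F$ and $F$ be nontrivial entire profiles of $(P_{\tilde\kappa,0})$ and
\eqref{P} respectively, where $\kappa\ge\tilde\kappa$ and
$(\kappa,\lambda)\ne(\tilde\kappa,0)$. Then $n(F)\ge\bar n(\tilde F)-1$. Moreover,
$n(F)\ge\bar n(\tilde F)$ in each of the following cases:
\begin{itemize}
\item[(a)] $\tilde F$ is even, $V(0)\ne0$ and $V(0)V'(0)\le0$;
\item[(b)] $\tilde F$ is odd.
\end{itemize}
\end{proposition}

\begin{proof}
Put $b=\frac{2m}{m-1}>2$, $s=\log y$ and $X=y^{-b}|V|$. On each nodal interval,
\begin{equation}\label{lienard}
\ddot X+c(X)\dot X+g(X)+e(X,s)=0,
\end{equation}
where
\begin{gather*}
c=2b+N-2+\tfrac1mX^{\frac1m-1},\qquad
g=b(b+N-2)X+(b-2+\tilde\kappa)X^{\frac1m},\\
e=(\kappa-\tilde\kappa)X^{\frac1m}+\lambda\, y^{(b-2)(p-1)}X^{\frac pm}.
\end{gather*}
The term $e$ is positive and nondecreasing in $s$. The function $\tilde X$
associated with $\tilde F$ solves the autonomous equation with $e=0$.

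Every critical point of $X$ is a strict maximum, and $X\to0$ at the right end of
each nodal interval, bounded or not. On the first nodal interval, $X$ therefore
decreases from $+\infty$ to $0$. On the others, it increases from $0$ to a maximum
and then decreases to $0$. Write $P(X)=\dot X$ on the increasing part and
$Q(X)=-\dot X$ on the decreasing part. Then
\begin{equation}\label{PQ}
P'=-c-\frac{g+e_\uparrow}{P},\qquad Q'=c-\frac{g+e_\downarrow}{Q},
\end{equation}
where $e_\uparrow(X)\le e_\downarrow(X)$ are the values of $e$ on the two parts. If
$\liminf_{X\to0}Q>0$, the nodal interval ends at a simple zero. The value $Q(0)$ is
then the value $P(0)$ for the next nodal interval.

\smallskip
\emph{Step 1. If $\tilde Q$ belongs to a bounded nodal interval and
$Q(X_1)>\tilde Q(X_1)>0$ for some $X_1>0$, then $Q(0)>\tilde Q(0)$.}
The difference $\delta=Q-\tilde Q$ satisfies
\begin{equation}\label{delta}
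\delta'=-\frac{e_\downarrow}{Q}+\frac{g}{Q\tilde Q}\,\delta .
\end{equation}
Hence $\delta'\le g\tilde Q^{-2}\delta$ where $\delta>0$. By \eqref{taileq},
$\tilde Q\ge\frac12X^{1/m}$ for small $X$, so $g\tilde Q^{-2}\le CX^{-1/m}$ is
integrable at $0$. Thus $\delta$ has a positive lower bound on $(0,X_1)$. This step
is also valid when $e=0$.

\smallskip
\emph{Step 2. If two nodal intervals start with $P(0)>\tilde P(0)>0$, and that of
$\tilde F$ is bounded, then $Q(0)>\tilde Q(0)$.}
Let $\hat X$ solve the autonomous equation with $\hat P(0)=P(0)$. Orbits of that
equation do not cross, so Step 1 gives $\hat Q(0)>\tilde Q(0)$. By \eqref{PQ} we
have $P\le\hat P$, so $X_*:=\max X\le\max\hat X$. On $(0,X_*]$ set
$D=\hat P^2-\hat Q^2-P^2+Q^2$. Then
\[
\tfrac12D'=-c\,(\hat P-P)-c\,(\hat Q-Q)-(e_\downarrow-e_\uparrow).
\]
Where $D<0$ we have $\hat Q>Q$, and therefore $D'<0$. So if $D$ were negative
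somewhere, it would be negative at $X_*$. But $D(X_*)=(\hat P^2-\hat Q^2)(X_*)\ge0$,
because the autonomous equation is damped. Hence $D\ge0$. Letting $X\to0$ gives
$Q(0)\ge\hat Q(0)$.

\smallskip
\emph{Step 3. Conclusion.}
Compare the first nodal interval of $F$ with the second one of $\tilde F$. Just
below the maximum of $\tilde X$ we have $Q>\tilde Q$. Steps 1 and 2 then give
$n(F)\ge\bar n(\tilde F)-1$ by induction.

In cases (a) and (b) it suffices, in the same way, to show that $\delta>0$ for the
two first nodal intervals. Suppose that $\delta(X_1)\le0$. By \eqref{delta}, for
$X>X_1$ we have $\delta<0$ and $|\delta|'\ge g\tilde Q^{-2}|\delta|$. Note that
$Q=X(b-yV'/V)$.

In case (a), for large $X$ we have $Q\ge bX$ and $\tilde Q=bX+O(X^{1-2/b})$. Hence
$|\delta|\le CX^{1-2/b}$. On the other hand $Xg\tilde Q^{-2}\to1+\frac{N-2}b$, which
is larger than $1-\frac2b$, a contradiction.

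In case (b), $\tilde Q\sim(b-1)X$, so $|\delta|\le CX$. On the other hand
$Xg\tilde Q^{-2}\to\frac b{b-1}>1$, again a contradiction.
\end{proof}

\begin{corollary}\label{many}
Suppose that $(P_{\tilde\kappa,0})$ has a compactly supported symmetric profile
$\tilde F$ with $\Z(\tilde F)=k$. If $\kappa\ge\tilde\kappa$ and
$(\kappa,\lambda)\ne(\tilde\kappa,0)$, then $\Z(F)\ge k+1$ for every nontrivial
entire profile $F$ of \eqref{P}.
\end{corollary}

\begin{proof}
For $N\ge2$ this is case (a). Let $N=1$ and $\bar n(\tilde F)=j+1$. If $k=2j+1$,
case (b) gives $j+1$ simple zeros on each half-line. If $k=2j$, there are at least
$j$ simple zeros on each half-line. In addition, either $0$ is a simple zero, or
case (a) applies to one of the half-lines.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hulshof}]
The Barenblatt profile $(1-\frac{m-1}{2m}y^2)_+^{1/(m-1)}$ solves $(P_{N,0})$. Let
$F_\kappa$ be the even, or the odd, profile of $(P_{\kappa,0})$ with fixed Cauchy
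data. By the scaling $F\mapsto\ell^{2/(m-1)}F(\cdot/\ell)$, the number $n(F_\kappa)$
does not depend on the size of the data. Proposition \ref{compare}, with the
Barenblatt profile as $F$, gives $\bar n(F_\kappa)=0$ for $\kappa<N$. As
$\kappa\to\infty$, in the variable $\sqrt\kappa\,y$ the equation tends to
$\Delta V+V^{[1/m]}=0$. So $n(F_\kappa)\to\infty$ by Lemma \ref{osc}.

Lemma \ref{shoot} now gives existence for every $k$. Corollary \ref{many} gives
uniqueness and monotonicity. It also gives $\kappa_k\ge\kappa$ whenever
$k\ge\Z(F_\kappa)$, so $\kappa_k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thglobal}]
If $p>m+\frac2N$, there is a nontrivial nonnegative radial global solution $\bar u$
\cite[Chapter IV]{SGKM}. By comparison with $\pm\bar u$, every datum with
$|u_0|\le\bar u(0)$ gives a global solution.

Now let $p_k<p\le m+\frac2N$, so that $\kappa=2/(p-m)<\kappa_k$. Let $F^*$ be the
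profile of Proposition \ref{hulshof}, and $j=n(F^*)$. For $a>0$, let $F_a$ solve
$(P_{\kappa,1})$ with $(V,V')(0)=(a,0)$ if $F^*$ is even, and $(0,a)$ if $F^*$ is
odd.

As $a\to0$, the scaling above turns $F_a$ into a profile of \eqref{P} with fixed
data and $\lambda\to0$. By Proposition \ref{compare} with $F=F^*$, the limit profile
has $\bar n\le j$. So $n(F_a)\le j$ for small $a$, by \eqref{jump}.

As $a\to\infty$, we normalize the data by the scaling
$F\mapsto A^{-1}F(A^{-1/\kappa}\,\cdot)$, with $A\to\infty$. The equation tends to
$\Delta V+V^{[p/m]}=0$, so $n(F_a)\to\infty$ by Lemma \ref{osc}. Lemma \ref{shoot}
yields a compactly supported $F_a$ with $k$ sign changes. Then \eqref{forward}, with
$t_0=1$, is the required solution.
\end{proof}

\section{Universal bound: proofs}\label{sbound}

In this section $m<p\le m+\frac2N$ and $\kappa=2/(p-m)\ge N$. Constants depend only
on $m,p,N,k$, unless otherwise stated. Set
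\begin{equation}\label{q}
q:=m+2p-1-\frac1\kappa>2m+p-1 .
\end{equation}
Since stationary solutions oscillate, a function with few sign changes cannot be
almost stationary. The next lemma makes this quantitative.

\begin{lemma}\label{static}
There are $L,c>0$ with the following property. Let
$v=u^{[m]}\in W^{2,1}_{loc}(\I)$, $\Z(v)\le k$ and $h=\Delta v+u^{[p]}$. Suppose
that $\frac12v'(r_0)^2+|u(r_0)|^{m+p}=A^{m+p}$ with $A>0$, and that
$r_0\ge A^{-1/\kappa}$ if $N\ge2$. Then
\[
\int_{r_0}^{r_0+LA^{-1/\kappa}}|u|^{m-1}h^2\,dr\ge cA^q .
\]
\end{lemma}

\begin{proof}
By scaling we may take $A=1$. Let $S$ solve $\Delta S+S^{[p/m]}=0$ with the Cauchy
data of $v$ at $r_0$. These data range over a compact set not containing the origin,
and $1/r_0\in[0,1]$ if $N\geq2$. The value $1/r_0=0$ corresponds to the equation on
the line. By Lemma \ref{osc} and compactness, there are uniform $L,\eta>0$ such
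that, on $[r_0,r_0+L]$, we have $|S|+|S'|\ge6\eta$, and $S$ takes values of
alternating sign and modulus greater than $\eta$ at $k+2$ points.

Since $\Z(v)\le k$, there is a first $r_1\le r_0+L$ at which
$|v-S|+|v'-S'|=\eta$. As $p/m>1$, Gronwall's lemma gives
$\int_{r_0}^{r_1}|h|\ge c$. Divide $[r_0,r_1]$ into a bounded number of intervals,
on each of which either $|S|\ge2\eta$ or $|S'|\ge2\eta$. On each of them either
$|v|\ge\eta$ or $|v'|\ge\eta$. Since $\frac{m-1}m<1$, it follows that
\[
\int_{r_0}^{r_1}|u|^{1-m}\,dr=\int_{r_0}^{r_1}|v|^{-\frac{m-1}m}\,dr\le C .
\]
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

The following lemma uses a standard point selection; see e.g.\ \cite{PQS}.

\begin{lemma}\label{sup}
Let $u$ be a bounded solution in a cylinder $\mathcal Q\subset\R^{N+1}$ of radius at
most $1$, with $\iint_{\mathcal Q}|u|^{m+p}\le M$. Then
$|u|\le C(M)\operatorname{dist}(\cdot,\partial\mathcal Q)^{-\kappa}$.
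\end{lemma}

\begin{proof}
Let $\operatorname{dist}(\cdot,\partial\mathcal Q)^\kappa|u|$ attain its maximum at
$(x_0,t_0)$, and put $A=|u(x_0,t_0)|$. We may assume that this maximum exceeds
$4^\kappa$. Then $A\ge1$, and $|u|\le2^\kappa A$ for $|x-x_0|<A^{-1/\kappa}$,
$|t-t_0|<A^{1-p}$. After rescaling, (F3) shows that $|u|\ge A/2$ on a fixed fraction
of this cylinder. Hence $M\ge cA^{m+1-N/\kappa}\ge cA^m$, which bounds $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thbound}]
By scaling and translation in time, it suffices to bound $u(\cdot,0)$ when $u$ is
defined for $|t|\le1$ and $\Z(u(t))\le k$.

Let $\zeta$ be a space-time cutoff and $j\ge1$. Testing with $\zeta^2u^{[j]}$ and
with $\zeta^2v_t$ gives
\begin{align}
\iint\zeta^2|u|^{j-m}|\nabla v|^2&\le C\iint\Big(|\zeta\zeta_t||u|^{j+1}
+|\nabla\zeta|^2|u|^{j+m}+\zeta^2|u|^{j+p}\Big),\label{C1}\\
\iint\zeta^2|u|^{m-1}u_t^2&\le C\iint\Big(|\zeta\zeta_t|\big(|\nabla v|^2
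+|u|^{m+p}\big)+|\nabla\zeta|^2|u|^{m-1}|\nabla v|^2\Big).\label{C2}
\end{align}
The left side of \eqref{C1} is taken over $\{u\ne0\}$. To justify \eqref{C1},
replace $u^{[j]}$ by $(|u|^j-\eps)_+\operatorname{sign}u$. To justify \eqref{C2},
test the equation for the Steklov averages with $\zeta^2$ times the difference
quotient of $v$. As $u$ is bounded, this gives $v_t\in L^2_{loc}$, and then
\eqref{C2} follows from Fatou's lemma and Young's inequality.

We also use the usual iteration lemma. If a bounded function $\Phi\geq0$ satisfies
$\Phi(\rho)\le C(\rho'-\rho)^{-C}(1+\Phi(\rho'))^\vartheta$ for
$\rho_0\le\rho<\rho'\le\rho_1$, with $\vartheta<1$, then $\Phi(\rho_0)$ is bounded
in terms of $C$, $\vartheta$ and $\rho_1-\rho_0$.

\smallskip
\emph{Step 1. Away from the origin.} Fix $\bar r$, with $\bar r\ge\frac12$ if
$N\ge2$. For $\frac34\le\rho\le1$, let
\[
\mathcal Q_\rho=\{|r-\bar r|<\rho/4,\ |t|<\rho\},\qquad
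\Phi(\rho)=\iint_{\mathcal Q_\rho}|u|^q\,dr\,dt .
\]
On these sets the weight $r^{N-1}$ is comparable to a constant. Put
$\delta=\rho'-\rho$. For a.e.\ $t$, Lemma \ref{static} applies with $h=u_t$ at every
point of $\mathcal Q_\rho$ where $|u|\ge C\delta^{-\kappa}$. Therefore
\[
\Phi(\rho)\le C\delta^{-q\kappa}
+C\iint_{\mathcal Q_{\rho+\delta/3}}|u|^{m-1}u_t^2\,dr\,dt .
\]
By \eqref{C2}, and by \eqref{C1} with $j=m$ and $j=2m-1$, the last integral is at
most $C\delta^{-4}\iint_{\mathcal Q_{\rho'}}(1+|u|^{2m+p-1})\,dr\,dt$. In view of
\eqref{q}, H\"older's inequality and the iteration lemma give $\Phi(\frac34)\le C$.
Since $q>m+p$, Lemma \ref{sup} gives $|u(\bar r,t)|\le C$ for $|t|\le\frac12$. This
proves the theorem if $N=1$.

\smallskip
\emph{Step 2. Near the origin, for $N\ge2$.} Let $\chi$ be a radial cutoff, equal
to $1$ in $B_1$ and supported in $B_2$. For a.e.\ $|t|\le\frac12$, multiply the
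equation by the Pohozaev multiplier $\chi\,(rv_r+\frac{N-2}2v)$ and integrate over
$\{|x|>\eps\}$. The boundary terms vanish along a sequence $\eps\to0$, because
$v(t)\in H^1\cap L^\infty$. Since $\frac{Nm}{m+p}>\frac{N-2}2$, Step 1 gives
\[
\int\chi|u|^{m+p}\le C\int\chi|u_t|\big(|\nabla v|+|v|\big)
+C\int_{B_2\setminus B_1}\big(1+|\nabla v|^2\big).
\]
Now let $\Phi(\rho)=\int_{-\rho}^\rho\int_{B_1}|u|^{m+p}$ for
$\frac14\le\rho\le\frac12$, and integrate the last inequality over $(-\rho,\rho)$.
By \eqref{C1} and Step 1, the last term contributes at most $C\delta^{-1}$. The
other term on the right contributes at most $C(I_1I_2)^{1/2}$, where
\[
I_1=\int_{-\rho}^{\rho}\!\int_{B_2}|u|^{m-1}u_t^2,\qquad
I_2=\int_{-\rho}^{\rho}\!\int_{B_2}\big(|u|^{1-m}|\nabla v|^2+|u|^{m+1}\big).
\]
Use cutoffs whose spatial gradients are supported in $\{|x|\ge2\}$, where
$|u|\le C$. Then \eqref{C2}, and \eqref{C1} with $j=m$ and $j=1$, give
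\[
I_1\le C\delta^{-2}\big(1+\Phi(\rho')\big),\qquad
I_2\le C\delta^{-1}\big(1+\Phi(\rho')\big)^{\frac{p+1}{m+p}} .
\]
As $p+1<m+p$, the iteration lemma yields $\Phi(\frac14)\le C$. Lemma \ref{sup}
completes the proof.
\end{proof}

\section{Blow-up for any nontrivial initial datum: proofs}\label{sblow}

We prove three auxiliary results: the decay of a global solution, the simplicity of
its zeros, and the existence of barriers which blow up. Theorem \ref{thblow} then
follows by contradiction. Hypothesis \eqref{H} is assumed throughout.

\begin{proposition}\label{decay}
Let $m<p\le p_k$, $\Z(u_0)\le k$ and $T=\infty$. Then $t^\alpha u(yt^\beta,t)\to0$
as $t\to\infty$, locally uniformly in $y$.
\end{proposition}

\begin{proof}
Let $\kappa=2/(p-m)\ge\kappa_k$. We may assume that $u(\cdot,1)\not\equiv0$. If
$N=1$, we may also assume that $u(0,1)\ne0$, after a translation. For $t_0\in[0,1]$
put
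\[
w(y,\tau)=\theta^\alpha u(y\theta^\beta,t),\qquad
\theta=\frac{t+t_0}\beta,\qquad \tau=\beta\log\theta .
\]
Then $w_\tau=\Delta w^{[m]}+yw_y+\kappa w+w^{[p]}$. By Theorem \ref{thbound},
$|w|\le M$ for $t\ge1$, with $M$ independent of $t_0$. By (F3), every sequence
$\tau_n\to\infty$ has a subsequence along which $w(y,\tau_n+\tau)$ converges locally
uniformly to some $\bar w(y,\tau)$. By equicontinuity, $\bar w$ does not depend on
$t_0$.

We claim that $\bar w$ does not depend on $\tau$. Otherwise, there is a point
$(y_0,\tau_0)$ at which $\bar w\ne0$ and $\bar w_\tau\ne0$. By symmetry, let $y_0>0$
and $\bar w_\tau>0$ there. Let $F$ solve $(P_{\kappa,1})$ with the same value and
derivative as $\bar w(\cdot,\tau_0)$ at $y_0$.

Continue $F$ to the right for all $y$, and to the left as long as $|F|<M+1$ and
$y>0$. If $|F(y_1)|=M+1$ for some $y_1>0$, we work on $J=[y_1,\infty)$. Otherwise $F$
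extends to an entire profile, and we work on $J=\I$. For $N\ge2$ this follows from
\eqref{system}: the function $y^{N-1}W$ has a limit at $0$, which vanishes since $V$
is bounded, and so $V'=O(y)$. In both cases, by Proposition \ref{sturm}, the number
$\Z(w(\tau)-F)$ on $J$ is nonincreasing for $t\ge1$.

We choose $t_0$ so that this number is finite. Let $U$ be given by \eqref{forward}.
The set $\partial\{U(1)\ne0\}$ is finite, and its nonzero points move strictly
monotonically with $t_0$. The set $\partial\{u(1)\neq0\}$ is closed and nowhere
dense. So we can make the two sets disjoint. Then $u(1)-U(1)$ has finitely many sign
changes near every point:
\begin{itemize}
\item this is clear where $u\ne U$;
\item where $u=U\ne0$, it follows from analyticity;
\item where $u=U=0$, one of the two functions vanishes identically nearby.
\end{itemize}
Since $u(1)$ has compact support, the total number is finite.

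The function $\psi=\bar w^{[m]}-F^{[m]}$ satisfies $\psi=\psi_y=0$,
$\psi_{yy}=\bar w_\tau>0$ and $\psi_\tau>0$ at $(y_0,\tau_0)$. Hence there is a small
rectangle around this point such that $\psi>0$ on its top and lateral sides, while
$\psi<0$ somewhere on its bottom. For large $n$, the same is true of
$w(\cdot,\tau_n+\cdot)-F$. Apply Proposition \ref{sturm} to the left and to the
right of the rectangle. We find that $\Z(w(\tau)-F)$ drops by at least two,
infinitely many times. This is impossible, and the claim follows.

Thus $\bar w$ is a bounded stationary solution, hence an entire profile of
$(P_{\kappa,1})$, and $\Z(\bar w)\le k$. By Corollary \ref{many}, $\bar w\equiv0$.
\end{proof}

A forward self-similar barrier need not have compact support, so in general it
cannot be hidden under $u$. Its tail, however small, could create sign changes near
a degenerate zero of $u$. The next result removes this difficulty.

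\begin{proposition}\label{nondeg}
Let $p\ge m$ and $T=\infty$. Assume that $u(t)\not\equiv0$ and $\Z(u(t))=k$ for all
$t\ge0$. Then for every $Y>0$ there are $t_*\in\G$ and a compact interval $K$, with
$[-Y,Y]\cap\bar\I\subset K\subset\bar\I$, such that $u(t_*)$ is nonzero at the
endpoints of $K$ and has exactly $k$ zeros in $K$, all of them simple.
\end{proposition}

\begin{proof}
For $t\in\G$, let $\D(t)$ be the set of degenerate zeros of $v(t)$ in $\I$. It is
closed in $\I$.

\smallskip
\emph{Step 1. If $t_1<t_2$ belong to $\G$, then $\D(t_2)\subset\D(t_1)$.}
Suppose that $r_0\in\D(t_2)\setminus\D(t_1)$. Take $\delta$ so small that either
$v(t_1)$ or $v_r(t_1)$ has no zero for $|r-r_0|\le2\delta$. Let $\chi$ be a cutoff
supported in $|r-r_0|<2\delta$ and equal to $1$ on $J=[r_0-\delta,r_0+\delta]$. For
$|c-r_0|\le\delta/4$, let $U$ be the solution with
\[
U^{[m]}(r,t_1)=\eps\chi(r)(r-c).
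\]
For small $\eps$ we have $\Z((u\pm U)(t_1))=k$. By \eqref{frozen},
$\eps^{-1}U^{[m]}$ is uniformly close to $\chi(r)(r-c)$ on $[t_1,t_2]$. By
continuity in $c$, we can choose $c$ so that $U(r_0,t_2)=0$.

For $|h|\le\eps\delta/8$, let $S_h$ solve $\Delta S+S^{[p/m]}=0$ with $S_h(r_0)=h$
and $S_h'(r_0)=\eps/4$. Since $p\ge m$, we have $\eps/8\le S_h'\le\eps/2$ on $J$,
provided $\delta$ was chosen small, independently of $\eps\le1$. So $U^{[m]}-S_h$ is
increasing on $J$ at time $t_1$. Throughout $[t_1,t_2]$ it is negative at the left
end of $J$ and positive at the right end. By Proposition \ref{sturm}, it changes sign
exactly once on $J$ at time $t_2$. Its value at $r_0$ is then $-h$. Letting
$h\to0^-$ and $h\to0^+$, we obtain
\[
\frac{U^{[m]}(r,t_2)}{r-r_0}\ge\frac\eps8\qquad\text{for } r\in J\setminus\{r_0\}.
\]
Since $v(r,t_2)=o(|r-r_0|)$, both functions $(u\pm U)(t_2)$ change sign at $r_0$, in
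opposite directions. For small $\eps$, both also have the signs of $u(t_2)$ at $k+1$
fixed points where $u(t_2)$ alternates. So one of them has at least $k+2$ sign
changes, contrary to Proposition \ref{sturm}.

As a consequence, if $r_0\in\D(t_2)$, then $v=v_r=0$ at $r_0$ for a.e.\ $t<t_2$.
Therefore
\begin{equation}\label{split}
u\mathbf 1_{\{r<r_0\}}\ \text{ and }\ u\mathbf 1_{\{r>r_0\}}\quad
\text{are solutions for } 0<t<t_2 .
\end{equation}

\smallskip
\emph{Step 2. The set $\D_\infty=\bigcap_{t\in\G}\D(t)$ is empty.}
By Step 1, a compact subset of $\I\setminus\D_\infty$ is disjoint from $\D(t)$ for
all large $t\in\G$. It then contains at most $k$ zeros of $u(t)$.

Suppose that $\D_\infty\ne\emptyset$. Since $\D_\infty\ne\I$, some component of
$\I\setminus\D_\infty$ has an endpoint $r_*\in\D_\infty$. We assume that it is the
right endpoint; the other case is the same. By \eqref{split},
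$\tilde u=u\mathbf 1_{\{r<r_*\}}$ is a global solution, with at most $k$ sign
changes.

By \eqref{hulsol} in dimension one, there is a solution $\Psi_0$ of the porous medium
equation on the line with the following two properties. Its datum is supported in
$|\xi|\le\frac1{4k+4}$, and at some time $s_1$ it has at least $k+1$ sign changes in
$(2,\infty)$.

Let $\delta$ be small. For some large $t_1\in\G$, the interval
$[r_*-2\delta,r_*-\delta]$ contains at most $k$ zeros of $u(t_1)$. So it contains an
interval $|r-r_1|\le\frac\delta{4k+4}$ on which $u(t_1)\ne0$. Set
\begin{equation}\label{resc}
U(r,t)=\eps\,\Psi\Big(\frac{r-r_1}\delta,\ \frac{\eps^{m-1}(t-t_1)}{\delta^2}\Big),
\end{equation}
where $\Psi$ has the datum of $\Psi_0$ and solves \eqref{shifted} with
$R=r_1/\delta$ and $\mu=\delta^2\eps^{p-m}$. (For $N=1$ the value of $R$ is
irrelevant.) Then $U$ is a solution, and it is hidden under $\tilde u$ at time $t_1$
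if $\eps\le1$ is small. Since $\mu\le\delta^2$, Lemma \ref{stab} applies as
$\delta\to0$, uniformly in $\eps$ and $r_1$. So at a later time $U$ has at least
$k+1$ sign changes in $\{r>r_*\}$, where $\tilde u=0$. This contradicts
\eqref{hidden}.

\smallskip
\emph{Step 3. If $N\ge2$, then $u(0,t)\ne0$ for arbitrarily large $t$.}
We first construct, for every $n$, a radial solution $\Psi_0$ of the porous medium
equation whose datum is supported in an annulus, and whose values at the origin
alternate in sign at $n$ times $s_1<\dots<s_n$.

For $n=1$, take any nontrivial nonnegative such solution $\psi$. By comparison with
a Barenblatt solution, $\psi(0,s_0)>0$ for some $s_0$. Suppose that $\Psi_0$ has been
found for $n$, with $\Psi_0(0,s_1)<0$, and add $\psi(x/\ell,0)$ to its datum. For
small $\ell$, the two parts have disjoint supports up to time $\ell^2s_0<s_1$, by
(F2). So the new solution is positive at $(0,\ell^2s_0)$. By (F1) and (F3), the signs
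at $(0,s_i)$ are unchanged for small $\ell$. This completes the induction.

Take $n=k+2$ and, after rescaling, let the datum be supported in
$1\le r\le\Lambda$. Suppose that $u(0,t)=0$ for all large $t$. Choose $k+1$ disjoint
intervals of the form $[\delta,\Lambda\delta]$, all with $\delta$ small. By Step 2,
for large $t_1\in\G$ one of them contains no zero of $u(t_1)$. Define $U$ by
\eqref{resc} with $r_1=R=0$. For small $\eps$ it is hidden under $u$ at time $t_1$.
By Lemma \ref{stab}, $(u-U)(0,t)=-U(0,t)$ changes sign at least $k+1$ times. This
contradicts Proposition \ref{sturm}.

\smallskip
\emph{Step 4. Conclusion.}
We may assume that $u_0$ is supported in $|r|<Y$. By Steps 1--3, there is
$t_*\in\G$ such that $\D(t_*)\cap[-Y,Y]=\emptyset$, and $u(0,t_*)\ne0$ if $N\ge2$.
Here, for $N\ge2$, Step 3 shows that $\D(t)$ avoids a neighbourhood of the origin at
some time in $\G$, and Step 1 preserves this property.

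Let $J$ be the component of $\I\setminus\D(t_*)$ which contains $[-Y,Y]\cap\I$. By
\eqref{split} and uniqueness, $u(t_*)$ vanishes in $\I\setminus J$. So $u(t_*)$ has
exactly $k$ zeros in $J$, all simple. It remains to take for $K$ a sufficiently large
compact subinterval of $J$ if $N=1$, and of $J\cup\{0\}$ if $N\ge2$.
\end{proof}

For $p\le m$ put $\sigma=-\beta\ge0$. The function
\begin{equation}\label{backward}
(T_0-t)^{-\alpha}F\big(r(T_0-t)^\sigma\big)
\end{equation}
solves the equation in \eqref{pb} if
\begin{equation}\label{Pback}
V''+\frac{N-1}yV'+\sigma yF'-\alpha F+F^{[p]}=0,\qquad V=F^{[m]},\qquad V'(0)=0 .
\end{equation}
For $p=m$ and $N\ge2$, the next lemma is contained in \cite{BDO}.

\begin{lemma}\label{back}
Let $1<p\le m$. Then \eqref{Pback} has compactly supported, absolutely continuous
solutions with arbitrarily many sign changes in $(0,\infty)$.
\end{lemma}

\begin{proof}
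If $N=1$ and $p=m$, add disjoint translates, with alternating signs, of the explicit
solution (see \cite{SGKM})
\[
F(y)=\Big(\frac{2m}{m^2-1}\cos^2\frac{(m-1)y}{2m}\Big)^{\frac1{m-1}},\qquad
|y|\le\frac{\pi m}{m-1}.
\]
In the other cases, let $F_a$ be the solution with $F_a(0)=a>0$. As in Section
\ref{sglobal}, it is unique and depends continuously on $a$ up to its first
degenerate zero. The energy
\[
E=\tfrac12V'^2+G(F),\qquad
G(F)=\tfrac m{m+p}|F|^{m+p}-\tfrac{\alpha m}{m+1}|F|^{m+1},
\]
satisfies $E'=-\frac{N-1}yV'^2-\sigma yF'V'\le0$. So $F$ and $V'$ are bounded. Fix
$f_1>\alpha^\alpha$ with $G(f_1)<0$. As long as $E\ge0$, we have
$|V'|\ge c|V|^{(m+1)/(2m)}$ in the strip $|F|\le f_1$. Hence, unless it meets a
degenerate zero, $F$ crosses the strip monotonically, over an interval whose length
lies between two positive constants.

We claim that if $F_a$ has no degenerate zero, then $E$ becomes negative. Suppose
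that $E\ge0$ everywhere. A crossing starting at $y\ge1$ lowers $E$ by at least
$c(\sigma y+\frac{N-1}y)$. Consider an interval on which $F\ge f_1$; the case
$F\le-f_1$ is symmetric.
\begin{itemize}
\item If $\sigma=0$, then $V''\le-c$ on it for large $y$. So its length is uniformly
bounded.
\item If $\sigma>0$, the interval is bounded. Otherwise $F$, which has no local
minimum there, tends to some $f\ge f_1$. Then
$(V'+\sigma y(F-f))'\to\alpha f-f^p<0$, although $V'+\sigma y(F-f)=o(y)$.
\end{itemize}
In both cases there are infinitely many crossings, and the total loss of energy is
infinite. This contradiction proves the claim.

There are no zeros once $E<0$. So the number of simple zeros is finite, and it is
locally constant near every $a$ for which $F_a$ has no degenerate zero. On the other
hand, as $a\to\infty$ the equation for $a^{-1}F_a(a^{(m-p)/2}\,\cdot)$ tends to
$\Delta V+V^{[p/m]}=0$. By Lemma \ref{osc}, the number of simple zeros tends to
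infinity. Hence $F_a$ has a degenerate zero for arbitrarily large $a$, and we extend
it by zero beyond that point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thblow}]
By (F1) it suffices to prove that $T<\infty$. Suppose that $T=\infty$.

\smallskip
\emph{Case $p<m$.} Let $\nu=2/(m-p)$. Let $\Psi_0$ be the solution \eqref{backward}
on the line, with an even profile given by Lemma \ref{back} which has at least $k+1$
sign changes in $(0,\infty)$. For $T_0$ large, its datum is supported in $(-1,1)$ and
has modulus less than $1$. At some time $s_1$ close to $T_0$, there are $k+2$
disjoint closed intervals of length $4$ in $(0,\infty)$, on which $\Psi_0$ has
alternating signs and $|\Psi_0|>2^\nu$. By Lemma \ref{stab}, there is
$\eta\in(0,1)$ such that the same holds for the solution $\Psi$ of \eqref{shifted}
with this datum, $\mu=1$ and any $R\ge1/\eta$.

Call $(r_0,\rho,t_0)$ \emph{admissible} if
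\[
0<\rho\le\eta r_0\qquad\text{and}\qquad
|u(r,t_0)|\ge\rho^\nu\quad\text{for } |r-r_0|\le\rho .
\]
There is an admissible triple with $t_0=0$, after a translation if $N=1$. Given an
admissible triple, take $R=r_0/\rho$. The solution
\[
U(r,t)=\rho^\nu\,\Psi\Big(\frac{r-r_0}\rho,\ \rho^{\nu(p-1)}(t-t_0)\Big)
\]
is hidden under $u$ at time $t_0$. At time $t_1=t_0+s_1\rho^{-\nu(p-1)}$, it has
alternating signs and modulus greater than $(2\rho)^\nu$ on $k+2$ intervals of length
$4\rho$. If each of them contained a point where $|u|<(2\rho)^\nu$, we would have
$\Z((u-U)(t_1))\ge k+1$, contrary to \eqref{hidden}. So $|u(t_1)|\ge(2\rho)^\nu$ on
one of them. Its centre $r_1$ is at least $r_0+\rho$. Hence $(r_1,(1+\eta)\rho,t_1)$
is admissible.

On iterating, $\rho$ grows geometrically and the time increments are summable. So $u$
is unbounded on a bounded time interval, a contradiction.

\smallskip
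\emph{Reduction for $p\ge m$.} We have $u(t)\not\equiv0$ for every $t$. Indeed, hide
under $u_0$ a datum $\eps\psi$ with $\Z(\psi)=k+1$. If $u(t)\equiv0$, then
\eqref{frozen} contradicts \eqref{hidden} for small $\eps$. Moreover, $\Z(u(t))$ is
eventually equal to some $k'\le k$, and $p\le p_k\le p_{k'}$. After shifting time and
replacing $k$ by $k'$, the hypotheses of Proposition \ref{nondeg} hold.

\smallskip
\emph{Case $p=m$.} Take $F$ from Lemma \ref{back}, with $\Z(F)\ge k+1$ and support in
$|y|<Y$. Let $t_*$ and $K$ be given by Proposition \ref{nondeg}, and put
$U=(T_0-t)^{-\alpha}F$. For large $T_0$, the function $U^{[m]}(t_*)$ is small in
$C^1$ and supported in $K$. Hence $\Z((u-U)(t_*))=k$. But $u$ is bounded on
$[0,T_0]$, so $\Z((u-U)(t))\ge k+1$ for $t$ close to $T_0$. This contradicts
Proposition \ref{sturm}.

\smallskip
\emph{Case $m<p\le p_k$.} Let $\kappa=2/(p-m)\ge\kappa_k$. For $0<a\le1$, let $F_a$
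solve $(P_{\kappa,1})$ with $(V,V')(0)=(0,a)$ if $N=1$ and $k$ is odd, and with
$(V,V')(0)=(a,0)$ otherwise. These profiles have three properties.
\begin{itemize}
\item By Corollary \ref{many}, $\Z(F_a)\ge k+1$.
\item By Lemma \ref{tail}, there is $Y$, independent of $a$, such that $F_a$ does not
change sign in $[Y,\infty)$.
\item Since the energy is nonincreasing, $F_a^{[m]}\to0$ in $C^1$ as $a\to0$.
\end{itemize}
Take $t_*$ and $K$ from Proposition \ref{nondeg}. Choose $F=\pm F_a$ so that, on
$[Y,\infty)$, the function $-F$ either vanishes or has the sign of $u(t_*)$ at the
right endpoint of $K$. If $N=1$, the analogous property on $(-\infty,-Y]$ follows
from our choice of parity.

For small $a$, the function $u(t_*)-F$ has exactly $k$ sign changes in $K$, and it
has the signs of $u(t_*)$ at the endpoints. Beyond each endpoint, neither $u(t_*)$
nor $-F$ takes the opposite sign. Hence $\Z(u(t_*)-F)=k$.

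Let $U$ be the solution \eqref{forward} with $\theta=1+(t-t_*)/\beta$. By Proposition
\ref{sturm}, $\Z((u-U)(t))\le k$ for all $t\ge t_*$. On the other hand, Proposition
\ref{decay} gives
\[
\theta^\alpha(u-U)(y\theta^\beta,t)\to-F(y)\quad\text{as } t\to\infty .
\]
Thus $\Z(F)\le k$, which contradicts $\Z(F_a)\ge k+1$. The theorem is proved.
\end{proof}

\end{document}
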